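\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\textbf{Gibbs Ensembles of Nonintersecting Paths\\ from a Cycle Expansion}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Borodin and Shlosman proved that certain extensions $K$ of the discrete sine
kernel define determinantal random fields on $\Z^2$, that these fields are Gibbs
ensembles of nonintersecting paths, and that the Gibbs property comes from linear
relations satisfied by $K$. We give a short self-contained proof of their theorem.

The relations say that $1-K$ is a Green function of a directed planar graph.
Hence the $L$-matrix of a finite window is minus the adjacency matrix of this
graph, apart from entries joining the boundary to itself. Expanding its minors
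in cycles gives interlacing and the Gibbs property together. The same expansion
on a cylinder gives positivity.
\end{abstract}

\section{Introduction}

A Gibbs field is described by its conditional distributions, a determinantal
field by its correlation functions, and it is usually hard to pass from one
description to the other. On a finite set there is a standard bridge: if $1-K$
is invertible, the probability of a configuration is proportional to a principal
minor of $L=K(1-K)^{-1}$. In general $L$ has long range and changes with the
set. The point of this paper is that for the fields of Borodin and Shlosman
\cite{BS} the matrix $L$ is local and explicit away from the boundary, and that
their main theorem follows quickly from this.

We identify a configuration $n\in\{0,1\}^{\Z^2}$ with its set of
\emph{particles} $\{t:n_t=1\}$; the other sites are \emph{holes}. Let $K$ be a
kernel, $V$ a finite set, and $K_V$ the restriction of $K$ to $V\times V$. For
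$X\subset V$ let $D_K(X,V)$ be the determinant of the matrix whose row $a$ is
taken from $K_V$ if $a\in X$, and from $1-K_V$ if $a\notin X$. The two choices
of a row add up to a row of the identity matrix, so
\begin{equation}\label{marginal}
D_K(Y,U)=\sum_{X\subset V:\ X\cap U=Y}D_K(X,V),\qquad Y\subset U\subset V .
\end{equation}
Also $D_K(V,V)=\det K_V$. By Kolmogorov's theorem, $K$ defines a determinantal
field exactly when all $D_K(X,V)$ are nonnegative, and then
$D_K(X,V)=\Pr\{n\cap V=X\}$.

The kernels of \cite{BS} depend on a number $z=|z|e^{i\theta}$, $0<\theta<\pi$,
and on functions $\psi_k$, $k\in\Z$, each of the form
\[
\psi_k(u)=(1-\alpha_ku^{\eps_k})^{-1}\quad\text{or}\quad
\psi_k(u)=1+\beta_ku^{\eps_k},\qquad \alpha_k,\beta_k>0,\quad \eps_k=\pm1 .
\]
Put $\Psi_{\sigma,\tau}=\psi_{\tau+1}\cdots\psi_\sigma$ for $\sigma>\tau$ and
$\Psi_{\sigma,\tau}=(\psi_{\sigma+1}\cdots\psi_\tau)^{-1}$ for $\sigma\le\tau$.
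Then
\begin{equation}\label{kernel}
K(\sigma,x;\tau,y)=K_{\sigma,\tau}(x-y)=
\frac1{2\pi i}\int_{C_\pm}\Psi_{\sigma,\tau}(u)\,\frac{du}{u^{x-y+1}},
\end{equation}
with $C_+$ for $\sigma\le\tau$ and $C_-$ for $\sigma>\tau$. The contour $C_\pm$
goes from $\bar z$ to $z$ across $\R_\pm$. The poles of the integrand lie on the
opposite closed half-axis, so we may take $C_\pm$ to be arcs of the circle
$|u|=|z|$.

In \cite{BS} the Gibbs property is obtained by checking determinant identities
for four kinds of elementary moves, proving interlacing by an induction that
uses these moves, and connecting configurations by moves. Positivity is deduced
from bulk asymptotics of the periodic Schur process \cite[Theorem 4.4]{B} or of
the Schur process \cite{OR}. The more general kernels of \cite{ABPW} also arise
as bulk limits. The proof below needs no moves, no induction, and no asymptotics
beyond Riemann sums.

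Several of its ingredients are known. The matrix $L$ of a finite window was used
to study Gibbs properties of Hermitian determinantal processes by Georgii and
Yoo \cite{GY}. Borodin and Rains \cite{BR} derived the Eynard--Mehta theorem from
an $L$-matrix close to the one in Section \ref{positivity}. The idea of getting
an extended sine kernel from an odd number of walks on a discrete circle is in
Johansson \cite[Section 2.3]{J}; see also \cite{MOW}. Lemma \ref{green} is the
path version of the fact that dimer correlations are given by an inverse
Kasteleyn matrix \cite{Ken}; the corresponding dimer graphs are the rail yard
graphs of \cite{RYG}. Lemma \ref{cycles} is classical in substance and is related
to the Lindstr\"om--Gessel--Viennot lemma, cf.\ \cite{T}. What we add is Theorem
\ref{formula} and the derivation of the whole result from one expansion.

\subsection{Gibbs Path Ensembles}\label{gibbsdef}

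The paths live on a weighted directed graph $\Gamma$ whose vertices include
$\Z^2$. Call $\{k\}\times\Z$ the \emph{line} $k$, and the region between the
lines $k-1$ and $k$ the \emph{strip} $k$. This strip is governed by
$\psi_k$.\footnote{Section 1.2 of \cite{BS} attaches $\psi_k$ to the lines
$k,k+1$. The kernel, the linear relations and the proofs there attach it to the
lines $k-1,k$, as we do.}
\begin{itemize}
\item A \emph{$\beta$-strip} has edges $(k-1,x)\to(k,x)$ of weight $1$ and edges
$(k-1,x)\to(k,x+\eps_k)$ of weight $\beta_k$.
\item An \emph{$\alpha$-strip} has additional \emph{middle vertices}
$(k-\frac12,x)$, edges $(k-1,x)\to(k-\frac12,x)\to(k,x)$ of weight $1$, and edges
$(k-\frac12,x)\to(k-\frac12,x+\eps_k)$ of weight $\alpha_k$.
\end{itemize}
The graph $\Gamma$ is planar and has no directed cycles. Let $W(b,a)$ be the
weight of the edge $a\to b$, or $0$ if there is no such edge. Paths are always
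directed and may consist of one vertex; \emph{disjoint} means vertex-disjoint.
The \emph{action} $S(\varrho)$ of a finite family of paths is the sum of the
logarithms of the weights of its edges. The \emph{trace} of a family is the set
of points of $\Z^2$ that it visits.

A \emph{path ensemble} $\omega$ is a family of disjoint paths, each of which
meets every line. Let $\Lambda$ be a finite set of vertices, for instance all
vertices in a box. Let $\omega_{\bar\Lambda}$ be the set of edges of $\omega$
with an end outside $\Lambda$. It determines the sets $P,Q\subset\Lambda$ of
points at which $\omega$ enters and leaves $\Lambda$. The rest of $\omega$
belongs to the set $\Omega_\Lambda(P,Q)$ of families of disjoint paths in
$\Lambda$ leading from $P$ to $Q$. A law $\mu$ on path ensembles is \emph{Gibbs}
if for every $\Lambda$, almost surely,
\begin{equation}\label{dlr}
\mu(\varrho\mid\omega_{\bar\Lambda})=\frac{e^{S(\varrho)}}{Z(\Lambda,P,Q)},
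\qquad \varrho\in\Omega_\Lambda(P,Q),
\end{equation}
where $Z$ is the normalizing constant.

\subsection{The Interlacing Property}\label{interdef}

We describe the case $\eps_k=1$; for $\eps_k=-1$ everything is reflected by
$x\mapsto-x$. Let $x_1<x_2$ be consecutive particles of $n$ on the line $k-1$ if
$k$ is an $\alpha$-strip, and consecutive holes if it is a $\beta$-strip. The
edges of the strip that start at heights in $[x_1,x_2)$ form a \emph{block} of
$n$. We say that $n$ \emph{interlaces} in this block if the following holds.
\begin{itemize}
\item In an $\alpha$-strip, the line $k$ has exactly one particle in $[x_1,x_2)$.
We then join $(k-1,x_1)$ to this particle.
\item In a $\beta$-strip, the line $k$ has exactly one hole in $(x_1,x_2]$. We
then join the particles of the line $k-1$ in $(x_1,x_2)$ to those of the line $k$
in $(x_1,x_2]$, in increasing order.
\end{itemize}
Each pair is joined by the unique path of $\Gamma$ between its two sites, called
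a \emph{connector}. A connector from height $x$ to height $y$ has action
$|y-x|\ln\alpha_k$ or $|y-x|\ln\beta_k$. These are the connectors and the action
of \cite{BS}.

Call $n$ \emph{regular} if every vertical half-line of $\Z^2$ contains both
particles and holes. The blocks of a regular $n$ partition the edges of $\Gamma$.
If $n$ interlaces in all of them, $\omega_n$ denotes the union of its connectors.

\subsection{Main result}

Write $\tilde K=K-1$, that is,
$\tilde K_{\sigma,\tau}(d)=K_{\sigma,\tau}(d)-\delta_{\sigma\tau}\delta_{d0}$.

\begin{theorem}[Borodin--Shlosman]\label{main}
\textbf{i)} The kernel \eqref{kernel} defines a determinantal field $n$ on
$\Z^2$, invariant under vertical shifts.

\textbf{ii)} Almost surely $n$ is regular, it interlaces in every block, and
$\omega_n$ is a path ensemble with trace $n$.

\textbf{iii)} The law of $\omega_n$ is Gibbs with action $S$.

\textbf{iv)} For an $\alpha$-strip $k$,
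\begin{equation}\label{rela}
\begin{aligned}
\tilde K_{k-1,\tau}(d)&=K_{k,\tau}(d)-\alpha_kK_{k,\tau}(d-\eps_k),\\
\tilde K_{\sigma,k}(d)&=K_{\sigma,k-1}(d)-\alpha_kK_{\sigma,k-1}(d-\eps_k),
\end{aligned}
\end{equation}
and for a $\beta$-strip $k$,
\begin{equation}\label{relb}
\begin{aligned}
K_{k,\tau}(d)&=\tilde K_{k-1,\tau}(d)+\beta_k\tilde K_{k-1,\tau}(d-\eps_k),\\
K_{\sigma,k-1}(d)&=\tilde K_{\sigma,k}(d)+\beta_k\tilde K_{\sigma,k}(d-\eps_k).
\end{aligned}
\end{equation}
The determinant identities that express \textbf{ii)} and \textbf{iii)} are valid
for every kernel satisfying \eqref{rela} and \eqref{relb}.
\end{theorem}

All these identities come from one formula. For a finite set $V$ of vertices put
$V^\circ=V\cap\Z^2$. Let $\partial_-V$ be the set of vertices of $V$ with an
incoming edge from outside $V$, and $\partial_+V$ the set of those with an
outgoing edge to the outside. A \emph{crossing} of $V$ is a family of disjoint
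paths in $V$, each starting in $\partial_-V$ and ending in $\partial_+V$.

\begin{theorem}\label{formula}
Let $K$ be any kernel satisfying \eqref{rela} and \eqref{relb}, and let $V$ be a
finite set of vertices of $\Gamma$. There are numbers $c(\varrho)$, depending on
a crossing $\varrho$ of $V$ only through the pairs of endpoints of its paths,
such that
\begin{equation}\label{pathformula}
D_K(X,V^\circ)=\sum_{\varrho\text{ with trace }X}c(\varrho)\,e^{S(\varrho)}
\qquad\text{for all }X\subset V^\circ .
\end{equation}
\end{theorem}

\section{Examples}

We illustrate how the local identities of \cite{BS} are read off from
\eqref{pathformula}. They are not used later. Let $\eps_1=\eps_2=1$, $s=(1,0)$
and $t=(1,1)$.

\medskip
\textbf{1.} Let the strip $1$ be a $\beta$-strip and $V=\{(0,0),s,t\}$. Since
$(0,0)\notin\partial_+V$, no crossing has trace $\{(0,0)\}$. So the $3\times3$
determinant for a particle facing two holes vanishes.

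\medskip
\textbf{2.} Let $w_k$ stand for $\alpha_k$ or $\beta_k$. The face of $\Gamma$
containing the segment $st$ is bounded by two paths with common ends. The lower
one passes through $s$ and has weight $w_2$; the upper one passes through $t$ and
has weight $w_1$. Fix any pattern $Y$ on a finite set $U$ not containing $s,t$,
subject to two conditions. It has a particle at $(0,0)$ or a hole at $(0,1)$,
according as the strip $1$ is of type $\beta$ or $\alpha$. It has a particle at
$(2,1)$ or a hole at $(2,0)$, according as the strip $2$ is of type $\beta$ or
$\alpha$.

Consider a crossing of a large $V$ that shows this pattern and visits exactly one
of $s,t$. It must run along one side of the face and avoid the inner vertices of
the other. Exchanging the sides preserves $c$, so by \eqref{marginal} and
\eqref{pathformula}
\[
w_1\,D_K(Y\cup\{s\},U\cup\{s,t\})=w_2\,D_K(Y\cup\{t\},U\cup\{s,t\}).
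\]
This covers the four elementary moves of \cite{BS} in an arbitrary environment.
When all $\psi_k(u)=1+\varkappa q^{-k}u$, raising a path across any face
multiplies the probability by $q$. These are the volume-weighted lozenge tilings
considered there.

\section{Proof of the Main Result}

Here we prove Theorem \ref{formula} and parts \textbf{ii)}--\textbf{iv)} of
Theorem \ref{main}. The almost sure statements use part \textbf{i)}, which is
proved in Section \ref{positivity} from Lemma \ref{cycles} alone.

\subsection{Linear relations}

The contour $C_+-C_-$ is a positively oriented circle around $0$. Therefore
$\tilde K$ is also given by \eqref{kernel}, except that $C_-$ is used for
$\sigma=\tau$. It follows that $K_{k,\tau}$ and $\tilde K_{k-1,\tau}$ are
integrals over the same contour, and so are $K_{\sigma,k-1}$ and
$\tilde K_{\sigma,k}$. Their integrands are related by
$\Psi_{k,\tau}=\psi_k\Psi_{k-1,\tau}$ and
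$\Psi_{\sigma,k-1}=\psi_k\Psi_{\sigma,k}$. Multiplying an integrand by $u^{\eps}$
replaces $d$ by $d-\eps$. This proves \eqref{rela} and \eqref{relb}.

From now on in this section, $K$ is any kernel satisfying these relations, unless
we speak of the random field. For a middle vertex $a$ let $a^-$ and $a^+$ be the
sites immediately to its left and right. For $a\in\Z^2$ let $a^\pm=a$. Extend
$1-K$ to all vertices of $\Gamma$ by
\[
G(a,b)=\mathbf 1_{a=b\in\Z^2}-K(a^+,b^-).
\]

\begin{lemma}\label{green}
$(1-W)G=G(1-W)=1$.
\end{lemma}

\begin{proof}
Let $s=(k-1,x)$ and $t=(k,x)$, and let a prime denote the vertical shift by
$-\eps_k$. In a $\beta$-strip we have $G(s,b)=-\tilde K(s,b^-)$, so the row $t$
of $(1-W)G$ is
\[
G(t,b)-G(s,b)-\beta_kG(s',b)
=\delta_{tb}-\bigl[K(t,b^-)-\tilde K(s,b^-)-\beta_k\tilde K(s',b^-)\bigr].
\]
In an $\alpha$-strip let $v=(k-\frac12,x)$. The row $t$ is
$G(t,b)-G(v,b)=\delta_{tb}$. Now $G(s,b)=-\tilde K(s,b^-)-\delta_{vb}$, so the
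row $v$ is
\[
G(v,b)-\alpha_kG(v',b)-G(s,b)
=\delta_{vb}-\bigl[K(t,b^-)-\alpha_kK(t',b^-)-\tilde K(s,b^-)\bigr].
\]
The brackets vanish by the first relations in \eqref{relb} and \eqref{rela}.
Reversing all arrows and exchanging rows with columns, we get $G(1-W)=1$ from the
second relations in the same way.
\end{proof}

\subsection{The cycle expansion}

\begin{lemma}\label{cycles}
Let $W$ be the weight matrix of a finite directed graph with vertex set $V$, let
$C$ be any $V\times V$ matrix, and put $A=1-W+C$. For $X\subset V$,
\begin{equation}\label{expansion}
\det(C-W)_X=\sum_\varrho(-1)^\ell\,e^{S(\varrho)}\det\bigl[C(p_i,q_j)\bigr]_{i,j=1}^m .
\end{equation}
The sum is over all ways $\varrho$ of covering $X$ by disjoint paths and directed
cycles contained in $X$. Here $\ell$ is the number of cycles, $m$ is the number
of paths, and the $i$th path leads from $p_i$ to $q_i$. If $A$ is invertible,
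then
\begin{equation}\label{Lens}
D_{1-A^{-1}}(X,V)=\det(C-W)_X\,/\det A .
\end{equation}
\end{lemma}

\begin{proof}
Expand the determinant over permutations $\pi$ of $X$, and choose $C$ or $-W$ in
each factor $(C-W)(\pi(a),a)$. The steps $a\to\pi(a)$ with a factor $-W$ form a
covering $\varrho$. The other steps lead from the points $q_j$ to the points
$p_i$ by an arbitrary permutation. A path with $r$ edges contributes the sign
$(-1)^r$, which is also the change in the sign of $\pi$ when that path is
contracted to a point. A cycle with $r$ edges contributes $(-1)^r(-1)^{r-1}=-1$.
This gives \eqref{expansion}.

Next, $1-A^{-1}=(C-W)A^{-1}$. So the matrix defining $D_{1-A^{-1}}(X,V)$ is
$BA^{-1}$, where $B$ has the rows of $C-W$ on $X$ and the rows of the identity
elsewhere. This gives \eqref{Lens}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{formula}]
Consider the $V\times V$ matrices $H$ such that $(1-W_V)H$ agrees with the
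identity in the rows outside $\partial_-V$, and $H(1-W_V)$ agrees with it in the
columns outside $\partial_+V$. By Lemma \ref{green}, $G_V$ is such a matrix.

If $H$ is invertible, the two conditions say that $C=H^{-1}-(1-W_V)$ vanishes
outside $\partial_-V\times\partial_+V$. Apply Lemma \ref{cycles} with $A=H^{-1}$.
Since $\Gamma$ has no directed cycles, only crossings contribute to
\eqref{expansion}. Summing over the states of the middle vertices by
\eqref{marginal}, we find that $D_{1-H}(X,V^\circ)$ has the form
\eqref{pathformula}, with $c(\varrho)=\det H\cdot\det[C(p_i,q_j)]$.

The matrices $H$ form an affine space, which contains the invertible matrix
$(1-W_V)^{-1}$. Hence the invertible ones are dense in it. The functions of $X$
of the form \eqref{pathformula} make up a finite-dimensional linear space, which
is closed. We may therefore let $H\to G_V$, and $1-G=K$ on $\Z^2$.
\end{proof}

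\subsection{Interlacing property}

We say that the block given by $k,x_1,x_2$ is \emph{inside} $V$ if $V$ contains
all vertices of the rectangle $[k-2,k+1]\times[x_1-1,x_2+1]$.

\begin{lemma}\label{block}
Suppose that a block of $n$ is inside $V$ and that $\varrho$ is a crossing of $V$
with trace $n\cap V$. Then $n$ interlaces in this block, and the edges of
$\varrho$ in the block are those of the connectors.
\end{lemma}

\begin{proof}
By reflection assume $\eps_k=1$. No path of $\varrho$ starts or ends in
$[k-1,k]\times[x_1,x_2]$.

In an $\alpha$-strip, paths enter the middle line from the left at the heights
$x_1$ and $x_2$, and at no height in between. By disjointness the first of them
leaves the middle line at a height $y\in[x_1,x_2)$, and no other path visits the
middle line in this range. So $y$ is the only particle of the line $k$ in
$[x_1,x_2)$.

In a $\beta$-strip, the $x_2-x_1$ sites of the line $k$ in $(x_1,x_2]$ can be
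reached only from the $x_2-x_1-1$ particles between the two holes. Each of these
particles steps to one of those sites. Exactly one hole remains, and disjoint
paths keep their order.
\end{proof}

Together with \eqref{pathformula}, the lemma gives the identity expressing
\textbf{ii)}:
\begin{equation}\label{vanish}
D_K(n\cap V,V^\circ)=0\quad\text{if $n$ fails to interlace in a block inside $V$.}
\end{equation}

Call $n$ \emph{admissible} if it is regular and is the trace of a path ensemble.
The restriction of an ensemble to $V$ is a crossing. So by Lemma \ref{block} an
admissible $n$ interlaces everywhere, and its ensemble is $\omega_n$.

Now let $n$ be the random field. On any line the variables $n_t$ have mean
$\theta/\pi\in(0,1)$ and covariances
$-K_{k,k}(d)K_{k,k}(-d)=-(\sin(\theta d)/\pi d)^2\le0$. Their averages along a
half-line thus converge to $\theta/\pi$ in mean square, and $n$ is almost surely
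regular. Almost surely, too, $D_K(n\cap V,V^\circ)>0$ for every $V$, so by
\eqref{pathformula} each $n\cap V$ is the trace of a crossing. By Lemma
\ref{block}, $n$ interlaces in every block, and in any bounded region $\omega_n$
coincides with a crossing of a large rectangle. Hence $\omega_n$ is a path
ensemble with trace $n$. This proves \textbf{ii)}.

\subsection{The Gibbs property}

Let $n,n'$ be admissible configurations that differ at finitely many sites. All
but finitely many blocks are common to both and carry the same connectors. So
$\omega=\omega_n$ and $\omega'=\omega_{n'}$ differ in finitely many edges, and
$S(\omega')-S(\omega)$ is well defined. The identity expressing \textbf{iii)} is
\begin{equation}\label{ratio}
D_K(n'\cap V,V^\circ)=e^{S(\omega')-S(\omega)}\,D_K(n\cap V,V^\circ)
\quad\text{for all large enough }V .
\end{equation}

To prove it, enclose the edges where $\omega$ and $\omega'$ differ between two
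lines, on the left and on the right, and two paths of $\omega$, below and above.
Let $\gamma$ and $\gamma'$ be the families of enclosed segments of $\omega$ and
$\omega'$. They have the same starting points and the same end points, and by
planarity both match them in increasing order.

Take $V$ so large that every block of $n$ or $n'$ touching $\gamma\cup\gamma'$ is
inside $V$. By Lemma \ref{block}, a crossing with trace $n\cap V$ agrees with
$\omega$ on these blocks of $n$. It therefore contains $\gamma$ and avoids the
other vertices of $\gamma'$. The same holds with the roles of $n$ and $n'$
exchanged. Replacing $\gamma$ by $\gamma'$ is thus a bijection from the crossings
with trace $n\cap V$ to those with trace $n'\cap V$. It preserves the pairs of
endpoints and adds $S(\omega')-S(\omega)$ to the action. So \eqref{ratio} follows
from \eqref{pathformula}. Since \eqref{pathformula}, \eqref{vanish} and
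\eqref{ratio} used only the linear relations, \textbf{iv)} is proved.

Now let $n$ be the random field and fix $\Lambda$. The conditional law of $n$ on
$\Lambda^\circ$, given $n$ outside $\Lambda$, is almost surely carried by the
admissible completions $n'$. By martingale convergence it is the limit, as $V$
exhausts $\Gamma$, of the conditional laws given $n$ on
$V^\circ\setminus\Lambda$. By \eqref{ratio} it gives the completions
probabilities proportional to $e^{S(\omega_{n'})-S(\omega_n)}$.

Finally, $\omega_{\bar\Lambda}$ determines $n$ outside $\Lambda$. Conditioning on
it just selects the completions whose ensembles have this outer part. These
correspond bijectively to $\Omega_\Lambda(P,Q)$, because gluing any
$\varrho\in\Omega_\Lambda(P,Q)$ to $\omega_{\bar\Lambda}$ gives a path ensemble
with a regular trace. This proves \eqref{dlr}, and hence \textbf{iii)}.
\hfill$\square$

\section{Positivity}\label{positivity}

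It remains to prove \textbf{i)}. Shift invariance is clear, so we must show that
$D_K(Y,U)\ge0$ for every finite $U\subset\Z^2$ and $Y\subset U$. The substitution
$u\mapsto|z|u$ rescales the parameters and conjugates $K$ by a diagonal matrix,
which does not change $D_K$. We may thus assume $|z|=1$. After renumbering the
lines, $U$ lies between the lines $0$ and $T\ge1$.

Roll this part of $\Gamma$ into a cylinder by taking heights modulo a large
integer $M$. Let $V$ be its vertex set and $W$ its weight matrix. Let $R$ be the
set of $M$th roots of unity with $|\arg\zeta|<\theta$. Thus
$R=\{e^{2\pi ij/M}:|j|\le h\}$ has an odd number $N=2h+1$ of elements. We apply
Lemma \ref{cycles} to the matrix $C$ whose only nonzero entries are
\[
C(0,x;T,y)=\lambda\,\Pi(x,y),\qquad
\Pi(x,y)=\frac1M\sum_{\zeta\in R}\zeta^{\,y-x},
\]
and let $\lambda\to\infty$.

\medskip
\emph{The limiting weights are nonnegative.} In \eqref{expansion} only paths from
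the line $0$ to the line $T$ contribute. Since $\Pi$ has rank $N$, the sum is a
polynomial in $\lambda$ of degree at most $N$. Its coefficient $a(X)$ of
$\lambda^N$ comes from coverings with $N$ paths. These contain no cycles, because
a cycle would fill a whole middle line, which the paths must cross.

Lift the paths to $\Gamma$, with starting heights $p_1<\dots<p_N<p_1+M$. The
lifts and their translates by multiples of $M$ are disjoint, so the final heights
satisfy $q_1<\dots<q_N<q_1+M$. The matrix $[\Pi(p_i,q_j)]$ is $M^{-1}$ times the
product of the Vandermonde matrices $[\zeta^{-p_i}]$ and $[\zeta^{q_j}]$,
$\zeta\in R$. Therefore
\[
\det\bigl[\Pi(p_i,q_j)\bigr]=M^{-N}\prod_{i<j}
4\sin\frac{\pi(p_j-p_i)}M\,\sin\frac{\pi(q_j-q_i)}M>0 .
\]
So $a(X)\ge0$ for all $X$, and $a(X)>0$ when $X$ consists of $N$ horizontal
paths. As $\det A=\sum_X\det(C-W)_X$, the matrix $A=1-W+C$ is invertible for
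large $\lambda$, and \eqref{Lens} gives
\begin{equation}\label{nonneg}
\lim_{\lambda\to\infty}D_{1-A^{-1}}(X,V)=\frac{a(X)}{\sum_{X'}a(X')}\ge0 .
\end{equation}

\medskip
\emph{The limiting kernel is a Riemann sum.} Let $g$ be the column of $A^{-1}$
indexed by a site $(\tau,y)$. For an $M$th root of unity $\zeta$ put
$g_\sigma=\sum_xg(\sigma,x)\zeta^{x-y}$. After the middle vertices are
eliminated, the equation $Ag=\delta_{(\tau,y)}$ becomes
\[
g_k-\delta_{k\tau}=\psi_k(\zeta)\,g_{k-1}\quad(1\le k\le T),\qquad
g_0+\lambda\mathbf 1_{\zeta\in R}\,g_T=\delta_{0\tau},
\]
where in an $\alpha$-strip the denominator of $\psi_k$ is to be cleared.

If $\zeta\notin R$, then $\zeta\ne1$ and all $\psi_k(\zeta)$ are finite. Solving
forwards gives $g_\sigma=\mathbf 1_{\sigma\ge\tau}\Psi_{\sigma,\tau}(\zeta)$. If
$\zeta\in R$, then $\zeta\neq-1$ and all $\psi_k(\zeta)^{-1}$ are finite. Solving
backwards gives
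\[
g_\sigma=\Psi_{\sigma,T}(\zeta)\,g_T-\mathbf 1_{\sigma<\tau}\Psi_{\sigma,\tau}(\zeta),
\qquad
g_T=\frac{\Psi_{0,\tau}(\zeta)}{\lambda+\Psi_{0,T}(\zeta)}\longrightarrow0 .
\]
Inverting the Fourier transform, we see that on the lattice sites $1-A^{-1}$
converges to
\[
K^{M}(\sigma,x;\tau,y)=
\begin{cases}
\phantom{-}\dfrac1M\displaystyle\sum_{\zeta\in R}\Psi_{\sigma,\tau}(\zeta)\,\zeta^{\,y-x},&\sigma\le\tau,\\[3ex]
-\dfrac1M\displaystyle\sum_{\zeta^M=1,\ \zeta\notin R}\Psi_{\sigma,\tau}(\zeta)\,\zeta^{\,y-x},&\sigma>\tau .
\end{cases}
\]
By \eqref{nonneg} and \eqref{marginal}, $D_{K^M}(Y,U)\ge0$. The two sums are
Riemann sums for the integrals \eqref{kernel} of continuous functions; the minus
sign appears because $C_-$ runs clockwise. Letting $M\to\infty$ we get
$D_K(Y,U)\ge0$. This completes the proof of Theorem \ref{main}. \hfill$\square$

\medskip
\noindent\textbf{Comments.} 1. Section 3 shows that any determinantal field whose
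kernel satisfies \eqref{rela} and \eqref{relb} is a Gibbs path ensemble, provided
that it is almost surely regular.

\medskip
\noindent 2. The more general existence statement \cite[Theorem 2]{BS} also
follows. There each $\psi_k$ is a product $f_+(u)f_-(u^{-1})$ of functions of the
form $e^{\gamma u}\prod_j(1+\beta_ju)/(1-\alpha_ju)$ with nonnegative summable
parameters. Deleting the line $k$ from our field merges $\psi_k$ and $\psi_{k+1}$
into their product, so all finite products of elementary factors are allowed. A
general $\psi_k$ is a limit of such products, uniformly on $C_-$, and the
reciprocals converge uniformly on $C_+$. The inequalities $D_K\ge0$ pass to the
limit.

\end{document}
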